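\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pa}{\partial_t^{\alpha}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{Quasi-optimality of the time-stepping discontinuous Galerkin method for the subdiffusion equation on arbitrary time meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} We compare the error of the time-stepping discontinuous Galerkin method of degree $p\ge0$ for the subdiffusion equation of order $\alpha$ with the error of best approximation. No condition is placed on the time mesh. For $1<q<\infty$ the method is quasi-optimal in $L^q(0,T;L^2(\Omega))$ if and only if $q>1/(1-\alpha)$. In the maximum norm the quasi-optimality constant on the $n$-th interval is of the exact order $\sum_{j\le n}(\tau_j/(t_n-t_{j-1}))^{p+2-\alpha}$, which is bounded when the steps $\tau_j$ do not decrease. On the mesh $t_n=(n/N)^rT$, for a solution with a $t^\sigma$ singularity, the fully discrete fast method has the pointwise error $O(t_n^{\sigma}n^{-p-1}+h^{m+1}+\varepsilon n^{\alpha})$ for every $r\ge1$. Here $h$ and $m$ are the size and the degree of the finite elements, and $\varepsilon$ is the relative error of the compressed kernel. The first and the last term are sharp.

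\textbf{Key words.} time-stepping discontinuous Galerkin method, subdiffusion, quasi-optimality, pointwise error estimate, discrete maximal regularity.

\textbf{MSC codes.} 26A33, 65M12, 65M15, 65M60, 35R11

\section{Introduction}
This paper is concerned with sharp error bounds for the time-stepping discontinuous Galerkin (DG) discretization of
\begin{equation}\label{fpde}\left\{\begin{aligned}
&{}_0^CD_t^\alpha u-\Delta u=f &&\text{in }\Omega\times(0,T],\\
&u(\cdot,0)=u_0 &&\text{in }\Omega,\\
&u=0 &&\text{on }\partial\Omega\times(0,T].
\end{aligned}\right.\end{equation}
Here $\Omega$ is a bounded Lipschitz domain, ${}_0^CD_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$, $u_0\in L^2(\Omega)$ and $f\in L^1(0,T;L^2(\Omega))$. Solutions are usually singular at $t=0$. A common way to describe this is
\begin{equation}\label{reg}
\|u^{(\ell)}(t)\|_{H^k(\Omega)}\le C(1+t^{\sigma-\ell}),\qquad 0\le\ell\le p+1,
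\end{equation}
where $p$ is the polynomial degree in time and we may suppose $\sigma\le p+1$. The usual remedy \cite{SOG} is the graded mesh
\begin{equation}\label{graded}
t_n=(n/N)^rT,\qquad 0\le n\le N,\quad r\ge1.
\end{equation}

Mustapha, Abdallah, Furati and Nour \cite{MAFN} analyzed the case $p=1$. Zhang, Zeng, Jiang and Zhang \cite{ZZJZ} treated higher degrees by means of a fractional Ritz projector. Under \eqref{reg} with $k=1$ their bound for the DG solution $U$ is
\begin{equation}\label{old}
\int_0^{T}\|u-U\|^2\dd t\le C\begin{cases}N^{-r(1+2\sigma-\alpha)-\alpha},& r<\frac{2p+2-\alpha}{1+2\sigma-\alpha},\\[2pt] N^{-2p-2},& r>\frac{2p+2-\alpha}{1+2\sigma-\alpha},\end{cases}
\end{equation}
with a logarithm at the threshold. They also introduced a fast version of the method and bounded its additional error by $C\varepsilon N^{r\alpha}$.

For $p=0$ more is known. Li, Luo and Xie \cite{LLX} obtained estimates in space-time Sobolev norms for nonsmooth data. Li, Wang and Xie \cite{LWX} used the monotonicity of a discrete Green function to prove maximum-norm quasi-optimality on the meshes \eqref{graded} for each eigenmode, and deduced an optimal $L^\infty(0,T;L^2(\Omega))$ rate for $f=0$. The DG methods of \cite{MM,Mus} discretize the form $u_t-\partial_t^{1-\alpha}\Delta u=g$ and are different schemes. Recent results for L2-type formulas \cite{KW,QWWY} need graded meshes or step-ratio conditions, and \cite{FFN} studies an adaptive Petrov--Galerkin method for Caputo ODEs. For the heat equation, Leykekhman and Vexler \cite{LV} derived best approximation properties from discrete maximal regularity. In the fractional case, discrete maximal regularity was proved in \cite{JLZ} for several schemes on uniform meshes. We know of no best approximation result for \eqref{fpde} in $L^q$ or $L^\infty$ on general meshes, and of no pointwise-in-time estimate of optimal order for $p\ge1$.

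We prove the following for every $p\ge0$.
\begin{itemize}
\item On any mesh, and for $1<q<\infty$, the error in $L^q(0,T;L^2(\Omega))$ is bounded by local best approximation errors. It is bounded by the best approximation error in the same norm exactly when $q>1/(1-\alpha)$ (Theorem \ref{thm1}).
\item A mesh-independent bound of this kind is false for $q=\infty$. We determine the constant for every mesh, up to fixed factors (Theorem \ref{thm2}).
\item On the mesh \eqref{graded}, under \eqref{reg} with $k=0$ only,
\begin{equation}\label{new}
\|u(t)-U(t)\|\le Ct_n^\sigma n^{-p-1},\qquad t_{n-1}<t\le t_n,\quad r\ge1
\end{equation}
(Theorem \ref{thm3}). In particular, a uniform mesh already gives order $p+1$ at positive times. Integrating \eqref{new} replaces the exponent $r(1+2\sigma-\alpha)+\alpha$ in \eqref{old} by $r(1+2\sigma)$ and the threshold by $(2p+2)/(1+2\sigma)$. Both are best possible.
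\item The additional error of the fast method is $O(\varepsilon n^\alpha)$ pointwise, and the exponent $\alpha$ is best possible (Theorem \ref{thm5}).
\end{itemize}

As in \cite{ZZJZ}, we start from the fractional Ritz projector. The main new point is Lemma \ref{lemA}. When the memory of the error is written as a superposition of exponentials, its feedback through one DG step is an integral operator whose kernel has a fixed sign. This operator contracts by the factor $\max\{\alpha,1-\alpha\}$, whatever the degree and the step size. An interior estimate then yields discrete maximal regularity on arbitrary meshes, which carries the bounds over to \eqref{fpde}.

Section \ref{sec2} states and proves the estimates for the DG method. Section \ref{sec3} treats the fast method, and Section \ref{sec4} concludes. Three technical lemmas are proved in the appendices.

\section{Time-stepping DG methods}\label{sec2}
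Let $0=t_0<t_1<\dots<t_N=T$ be arbitrary, and put $I_n=(t_{n-1},t_n]$, $\tau_n=t_n-t_{n-1}$ and $J_n=(0,t_n]$. The inner product and the norm of $L^2(\Omega)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $L^q(I)$ stands for $L^q(I;L^2(\Omega))$. Let $\cW$ consist of the $L^2(\Omega)$-valued functions that are polynomials of degree at most $p$ on each $I_n$. We write
\[
|v|_n=\|v\|_{L^\infty(I_n)},\qquad \eta_n(v)=\inf_{V\in\cW}|v-V|_n,\qquad \nu=p+2-\alpha .
\]
Let $\omega_\beta(t)=t^{\beta-1}/\Gamma(\beta)$. The Riemann--Liouville derivative is $\pa v=(\omega_{1-\alpha}*v)'$, and ${}_a\pa$ is the same derivative with lower limit $a$. Functions of time are extended by zero.

The symbol $\lesssim$ means inequality up to a constant that depends only on $\alpha$, $p$ and the Lebesgue exponents involved. In statements about the mesh \eqref{graded} the constant may also depend on $r$, $\sigma$, $T$ and the constants in the hypotheses.

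\subsection{Semi-discrete time-stepping DG scheme}
The DG solution \cite{MAFN,ZZJZ} is the function $U\in\cW$, with values in $H_0^1(\Omega)$, such that
\begin{equation}\label{DG}
\int_{I_n}\big[\langle\pa U,X\rangle+\langle\nabla U,\nabla X\rangle\big]\dd t=\int_{I_n}\langle f+\omega_{1-\alpha}u_0,X\rangle\dd t,\qquad 1\le n\le N,
\end{equation}
for all $X\in\cW$ with values in $H_0^1(\Omega)$.

\begin{theorem}\label{thm1}
Let $1<q<\infty$, $q\le\tilde q\le\infty$ and $\tilde q>1/(1-\alpha)$. If $u\in L^{\tilde q}(J_n)$, then on every mesh
\begin{equation}\label{eq-Lq}
\|u-U\|_{L^q(J_n)}^q\lesssim\sum_{j=1}^n\tau_j^{1-q/\tilde q}\inf_{V\in\cW}\|u-V\|_{L^{\tilde q}(I_j)}^q .
\end{equation}
In particular, for $1/(1-\alpha)<q<\infty$,
\begin{equation}\label{eq-qo}
\|u-U\|_{L^q(J_n)}\lesssim\inf_{V\in\cW}\|u-V\|_{L^q(J_n)} .
\end{equation}
If $1<q\le1/(1-\alpha)$, then on every mesh \eqref{eq-qo} fails, whatever the constant.
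\end{theorem}

The maximum norm is governed by the mesh quantity
\begin{equation}\label{Lambda}
\Lambda_n=\sum_{j=1}^n\Big(\frac{\tau_j}{t_n-t_{j-1}}\Big)^{p+2-\alpha}.
\end{equation}

\begin{theorem}\label{thm2}
If $u\in L^\infty(J_n)$, then on every mesh
\begin{equation}\label{eq-inf}
|u-U|_n\lesssim\Lambda_n\max_{j\le n}\eta_j(u).
\end{equation}
Conversely, for every mesh and every $n$ there is a source $f$, smooth in time, such that with $u_0=0$
\[
\|u(t_n)-U(t_n)\|\ge c\,\Lambda_n\max_{j\le n}\eta_j(u)>0 .
\]
The constant $c>0$ depends only on $\alpha$, $p$, $T$ and $\Omega$.
\end{theorem}

\begin{remark}
Comparison with $\int(t_n-s)^{-1}\dd s$ gives $1\le\Lambda_n\le1+\ln(t_n/\tau_n)$. If the steps do not decrease, then $\Lambda_n\le\sum_{i\ge1}i^{-\nu}<\infty$. If $\tau_j=2^{-j}$, then $\Lambda_n\ge2^{-\nu}n$, so the logarithm does occur.
\end{remark}

\begin{theorem}\label{thm3}
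Use the mesh \eqref{graded}. Let $u$ be bounded, and let $\|u^{(p+1)}(t)\|\le Ct^{\sigma-p-1}$ with $0\le\sigma\le p+1$. Then
\begin{equation}\label{eq-pt}
|u-U|_n\lesssim t_n^\sigma n^{-p-1},\qquad 1\le n\le N .
\end{equation}
Consequently,
\begin{equation}\label{eq-L2}
\int_0^{t_n}\|u-U\|^2\dd t\lesssim\begin{cases}
N^{-r(1+2\sigma)},&1\le r<\frac{2p+2}{1+2\sigma},\\[2pt]
N^{-2p-2}(1+\ln n),&r=\frac{2p+2}{1+2\sigma},\\[2pt]
N^{-2p-2}\,t_n^{1+2\sigma-(2p+2)/r},&r>\frac{2p+2}{1+2\sigma}.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
For $u=t^\sigma\varphi(x)$ with $\sigma$ not an integer, the right-hand sides of \eqref{eq-pt} and \eqref{eq-L2} have the order of the best approximation errors from $\cW$. They therefore cannot be improved. The value $\sigma=0$ covers $f=0$ and $u_0\in L^2(\Omega)$: there $\|u^{(p+1)}(t)\|\lesssim t^{-p-1}\|u_0\|$ by \eqref{g1} below, and we obtain $|u-U|_n\lesssim n^{-p-1}\|u_0\|$.
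\end{remark}

\subsection{Fully discrete time-stepping DG scheme}
Let $S_h\subset H_0^1(\Omega)$ be a finite element space of degree $m\ge1$. As in \cite{ZZJZ}, we assume that its Ritz projection satisfies
\begin{equation}\label{Ritz}
\|v-R_hv\|\le Ch^{m+1}\|v\|_{H^{m+1}(\Omega)},\qquad v\in H_0^1(\Omega)\cap H^{m+1}(\Omega).
\end{equation}
Define $U_h$ by \eqref{DG} with trial and test functions that take values in $S_h$.

\begin{theorem}\label{thm4}
Use the mesh \eqref{graded}, and assume \eqref{reg} with $k=m+1$ and $0<\sigma\le p+1$. Then
\[
|u-U_h|_n\lesssim t_n^\sigma n^{-p-1}+h^{m+1},\qquad 1\le n\le N .
\]
\end{theorem}

\subsection{Convergence analysis}
We replace $-\Delta$ by a positive definite self-adjoint operator $A$ on a finite-dimensional Hilbert space. All upper bounds will be independent of $A$ and of the dimension. This suffices: projection onto finitely many eigenfunctions of $-\Delta$ commutes with \eqref{DG} and increases no best approximation error, and we can let the number of eigenfunctions tend to infinity.

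Let $\cX$ be the space of bounded functions $v=\omega_\alpha*\psi$ with $\psi\in L^1(0,T)$; then $\pa v=\psi$. It contains $\cW$, the $C^1$ functions and the bounded solutions of \eqref{fpde}. Put $\kappa=-\omega_{-\alpha}>0$. If $v$ is bounded and is smooth near $t$, then $\pa v(t)=\int_{-\infty}^t\kappa(t-s)(v(t)-v(s))\dd s$. This gives the well-known inequality (cf.\ \cite{Ali})
\begin{equation}\label{convex}
\pa\|v\|^2(t)\le2\langle v(t),\pa v(t)\rangle .
\end{equation}
Let $P$ be the $L^2$ projection onto $\cW$, which is bounded on every $L^q(I_n)$, and let $D=P\pa$ on $\cW$. By \eqref{convex}, $D$ is coercive. Define
\[
\cR_Av=(D+A)^{-1}P(\pa+A)v,\qquad R_t^\alpha v=D^{-1}P\pa v .
\]
Then $U=\cR_Au$, and $R_t^\alpha$ is the projector of \cite{ZZJZ}. Both maps fix $\cW$, and their values on $J_n$ depend only on $v|_{J_n}$. Moving the derivative onto the test function produces terms bounded by multiples of $(t_j-t)_+^{-\alpha}$. Hence, on a fixed mesh, both maps are continuous on $L^{\tilde q}$ for $\tilde q>1/(1-\alpha)$. By density we may work in $\cX$ throughout.

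For $\lambda\ge0$ the inverse of $\pa+\lambda$ is convolution with the Mittag-Leffler kernel \cite{GKMR}
\begin{equation}\label{g0}
g_\lambda(t)=k_\alpha\int_0^\infty\frac{e^{-\xi t}\,\xi^\alpha}{|\xi^\alpha e^{\mathrm{i}\pi\alpha}+\lambda|^2}\dd\xi,\qquad k_\alpha=\frac{\sin\pi\alpha}{\pi},\qquad g_0=\omega_\alpha .
\end{equation}
The denominator is comparable to $(\xi^\alpha+\lambda)^2$, and $g_0-g_\lambda=\lambda g_0*g_\lambda$. Therefore, for $0\le i\le p+2$,
\begin{equation}\label{g1}
|g_\lambda^{(i)}(t)|\lesssim t^{\alpha-1-i},\qquad\lambda|g_\lambda^{(i)}(t)|\lesssim t^{-1-i},\qquad0\le g_0-g_\lambda\lesssim\lambda t^\alpha g_0 .
\end{equation}
We write $g_A$ for the corresponding function of $A$.

For $t>t_l$ put $\cK_lv(t)=\int_0^{t_l}\kappa(t-s)v(s)\dd s$, so that $\pa v={}_{t_l}\pa v-\cK_lv$. In particular, $\cX$ is closed under multiplication by $\one_{J_l}$. Define
\[
\cH_l^\lambda v(t)=\int_{t_l}^tg_\lambda(t-x)\cK_lv(x)\dd x=\int_0^{t_l}\Pi_l^\lambda(t,s)v(s)\dd s,\qquad t>t_l,
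\]
and define $\cH_l^A$ in the same way. This is the continuation of $v|_{J_l}$ by the homogeneous equation:
\begin{equation}\label{cont}
\cH_l^Av=g_A*\big(\one_{J_l}(\pa+A)v\big),\qquad({}_{t_l}\pa+A)(v-\cH_l^Av)=(\pa+A)v\qquad\text{for }t>t_l .
\end{equation}
Direct integration and \eqref{g1} give
\begin{equation}\label{P1}
0\le\Pi_l^\lambda\le\Pi_l:=\Pi_l^0=\frac{k_\alpha(t-t_l)^\alpha}{(t_l-s)^\alpha(t-s)},\qquad\Pi_l-\Pi_l^\lambda\lesssim\lambda(t-t_l)^\alpha\Pi_l,\qquad\int_0^{t_l}\Pi_l\dd s\le1 .
\end{equation}
Let $s<t_l\le t_k<t_n$, $t_l<t\le t_n$ and $d=t_n-t_l$. The explicit formula shows that
\begin{equation}\label{P2}
\Pi_k(t_n,s)\le\Big(\frac{t_n-t_k}{d}\Big)^\alpha\Pi_l(t_n,s),\qquad\Pi_l(t,s)\le\Big(\frac d{t-t_l}\Big)^{1-\alpha}\Pi_l(t_n,s).
\end{equation}
For fixed $0<\gamma\le1$, splitting the integral at its midpoint gives
\begin{equation}\label{P3}
\int_{t_l}^{t_n}(t_n-t)^{\gamma-1}\kappa(t-s)\dd t\lesssim d^{\gamma-\alpha}\,\Pi_l(t_n,s).
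\end{equation}
Finally, we need the weighted norm
\[
|v|_{*,n}=\sup_{t\in I_n}\Big(\frac{t-t_{n-1}}{\tau_n}\Big)^{1-\alpha}\|v(t)\| .
\]
By \eqref{P1} and \eqref{P2}, and equally for $\cH_{n-1}^\lambda$,
\begin{equation}\label{P4}
|\cH_{n-1}^Av|_{*,n}\le\int_0^{t_{n-1}}\Pi_{n-1}(t_n,s)\|v(s)\|\dd s .
\end{equation}

\subsubsection{Lemmas}
The first two lemmas do not involve $A$. They are proved in Appendix \ref{appA}.

\begin{lemma}\label{lem1}
Let $q$ and $\tilde q$ be as in \eqref{eq-Lq}. For $v\in\cX$,
\[
\|v-R_t^\alpha v\|_{L^q(J_n)}^q\lesssim\sum_{j=1}^n\tau_j^{1-q/\tilde q}\inf_{V\in\cW}\|v-V\|_{L^{\tilde q}(I_j)}^q .
\]
\end{lemma}

\begin{lemma}\label{lem2}
Let $F\in\cW$ and $V=D^{-1}F$. Then
\[
|V|_n\lesssim\sum_{j=1}^n\frac{\|F\|_{L^1(I_j)}}{(t_n-t_{j-1})^{1-\alpha}},\qquad
|V-\cH_{n-1}^0V|_{*,n}\lesssim\tau_n^\alpha\sum_{j=1}^n\frac{\|F\|_{L^1(I_j)}}{t_n-t_{j-1}} .
\]
\end{lemma}

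The next lemma is an interior estimate for a single eigenmode. It is proved in Appendix \ref{appB}.

\begin{lemma}\label{lem3}
Let $\lambda>0$, $0\le l<n$ and $d=t_n-t_l$. Let $V\in\cX$ and $b\in\cW$ be scalar, with $b=0$ on $J_l$. Suppose that $V$ is a polynomial of degree at most $p$ on each of $I_{l+1},\dots,I_n$, and that $P(\pa+\lambda)V=\lambda b$ on $(t_l,t_n]$. Put
\[
Q=\int_0^{t_l}\Pi_l(t_n,s)V(s)^2\dd s,\qquad B^2=\sup_{\varrho\ge\tau_n}\frac1\varrho\int_{t_n-\varrho}^{t_n}b^2\dd t .
\]
\begin{itemize}
\item[\rm(i)] We have $|V|_n^2\lesssim B^2+(\lambda d^\alpha)^{-1}Q$.
\item[\rm(ii)] If $b=0$ and $d\ge2\tau_n$, then $|V-\cH_{n-1}^\lambda V|_{*,n}^2\lesssim(\tau_n/d)^{\alpha/2}Q$.
\end{itemize}
\end{lemma}

Let $\cM$ denote the uncentered Hardy--Littlewood maximal operator. We use the theorem of Fefferman and Stein \cite{FS}: applied componentwise, $\cM$ is bounded on $L^q(\mathbb R;\ell^s)$ for $1<q,s<\infty$.

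\begin{lemma}[Discrete maximal regularity]\label{lem4}
For $1<q<\infty$ and $b\in\cW$, on every mesh,
\[
\|A(D+A)^{-1}b\|_{L^q(J_n)}+\|D(D+A)^{-1}b\|_{L^q(J_n)}\lesssim\|b\|_{L^q(J_n)} .
\]
\end{lemma}
\begin{proof}
It suffices to bound the first term. In an eigenbasis of $A$, consider the operator $(b_i)\mapsto(\lambda_i(D+\lambda_i)^{-1}Pb_i)$. Lemma \ref{lem3}(i) with $l=0$ gives
\[
|\lambda_i(D+\lambda_i)^{-1}Pb_i|^2\lesssim\cM\big((Pb_i)^2\big)
\]
pointwise. The projection $P$ is bounded on every $L^q(\ell^s)$. By the Fefferman--Stein theorem with exponents $q/2$ and $s/2$, the operator is bounded on $L^q(\ell^s)$ for $q,s\in(2,\infty)$.

After reversing time, the adjoint is an operator of the same form on the reflected mesh. So the operator is also bounded for $q,s\in(1,2)$. Every point $(1/q,1/2)$ with $1<q<\infty$ lies on a segment that joins the square $(0,\frac12)^2$ to the square $(\frac12,1)^2$. Complex interpolation \cite[Theorem 5.1.2]{BL} now gives the bound on $L^q(\ell^2)$.
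\end{proof}

\subsubsection{Proof of Theorem \ref{thm1}}
\begin{proof}
Let $v\in\cX$ and $b=R_t^\alpha v-Pv=-P(v-R_t^\alpha v)$. Since $P\pa v=DR_t^\alpha v$, we have $(D+A)(\cR_Av-Pv)=Db$. Hence
\[
v-\cR_Av=(I-P)(v-R_t^\alpha v)-D(D+A)^{-1}b .
\]
Lemmas \ref{lem4} and \ref{lem1} give \eqref{eq-Lq} for $v$ and $\cR_Av$. The choice $\tilde q=q$ gives \eqref{eq-qo}.

For the last statement let $(\lambda,\varphi)$ be an eigenpair and $u=v(t)\varphi$ with $v\in C_c^\infty(0,t_1)$. Then $U=V(t)\varphi$. Testing with a constant on $I_1$ gives
\[
\int_{I_1}(\omega_{1-\alpha}(t_1-t)+\lambda)\,v\dd t=\int_{I_1}(\omega_{1-\alpha}(t_1-t)+\lambda)\,V\dd t .
\]
If \eqref{eq-qo} held with some constant, the polynomial $V|_{I_1}$ would be bounded by a multiple of $\|v\|_{L^q}$. The left-hand side would then be a bounded functional on $L^q(I_1)$. This forces $(t_1-t)^{-\alpha}\in L^{q'}(I_1)$, that is, $q>1/(1-\alpha)$.
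\end{proof}

\subsubsection{Proof of Theorem \ref{thm2}}
We decompose the error according to the interval on which its residual lies. For $v\in\cX$ put
\[
e=v-\cR_Av,\qquad\rho=(\pa+A)e,\qquad\phi_j=g_A*(\one_{I_j}\rho),\qquad c_j=|\phi_j|_{*,j}.
\]
Then $P\rho=0$ and $e=\sum_j\phi_j$. By \eqref{cont}, $\phi_j=e-\cH_{j-1}^Ae$ on $I_j$ and $\phi_j=\cH_j^A\phi_j$ for $t>t_j$. In particular $\phi_j\in\cX$.

\begin{lemma}\label{lem5}
On every mesh,
\begin{align}
\|\phi_j(t)\|&\lesssim c_j\Big(\frac{\tau_j}{t-t_{j-1}}\Big)^\nu\qquad(t>t_j),\label{L5a}\\
|e|_n&\lesssim\eta_n(v)+\sum_{j=1}^nc_j\Big(\frac{\tau_j}{t_n-t_{j-1}}\Big)^\nu,\label{L5b}\\
c_n&\lesssim\max_{j\le n}\eta_j(v).\label{L5c}
\end{align}
\end{lemma}
\begin{proof}
We have $\|\phi_j\|_{L^1(I_j)}\lesssim\tau_jc_j$, and $\|\phi_j\|\le2c_j$ on the right half of $I_j$. For $s$ in the left half, $\Pi_j(t,s)\lesssim1/\tau_j$. So \eqref{P1} gives $\|\phi_j(t)\|\lesssim c_j$ for $t>t_j$, which proves \eqref{L5a} for $t\le t_j+\tau_j$.

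For larger $t$, let $w(s)$ be $g_A(t-s)$ minus its Taylor polynomial of degree $p$ at $s=t_j$. Since $P\rho=0$ and $w(t_j)=0$,
\[
\phi_j(t)=\int_{I_j}w\,({}_{t_{j-1}}\partial_s^\alpha+A)\phi_j\dd s
=\int_{I_j}\Big(Aw(s)-\int_s^{t_j}\omega_{1-\alpha}(x-s)w'(x)\dd x\Big)\phi_j(s)\dd s .
\]
By \eqref{g1}, $\|w'\|\lesssim\tau_j^p(t-t_j)^{-\nu}$ and $\|Aw\|\lesssim\tau_j^{p+1}(t-t_j)^{-p-2}$ in the operator norm. This proves \eqref{L5a}.

Subtracting an element of $\cW$ from $v$ does not change $e$. We may therefore assume that $|v|_j=\eta_j(v)$ for all $j$. On $I_n$, the polynomial $\cR_Av=v-\sum_{j\le n}\phi_j$ is controlled by its values on the right half of $I_n$. There $t-t_{j-1}\ge(t_n-t_{j-1})/2$, so \eqref{L5b} follows from \eqref{L5a}.

To prove \eqref{L5c}, assume $\|v\|\le1$ on $J_n$ and fix $q>2/(1-\alpha)$. We use a decomposition of Calder\'on--Zygmund type. Let
\[
S_0=\{j\le n:t_n-t_j<2\tau_n\},\qquad S_i=\{j:2^i\tau_n\le t_n-t_j<2^{i+1}\tau_n\},\quad i\ge1 .
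\]
For a nonempty $S_i=\{k,\dots,l\}$ put $v^i=v\one_{(t_{k-1},t_l]}$ and $e^i=v^i-\cR_Av^i$. Then $e=\sum_ie^i$ on $J_n$, and $e^i=0$ on $J_{k-1}$.

Theorem \ref{thm1} and the inverse inequality for polynomials give $|e^i|_k\lesssim1$. Hence $w=\cH_k^Ae^i$ satisfies $\|w\|\lesssim1$. By \eqref{cont}, $e^i-w$ is the DG error of $v^i-w$ on the mesh $t_k<\dots<t_n$. Theorem \ref{thm1} on that mesh gives
\begin{equation}\label{shell}
\|e^i\|_{L^q(t_k,t_n)}\lesssim(t_n-t_k)^{1/q}\lesssim(2^i\tau_n)^{1/q}.
\end{equation}

Let $i\ge1$ and $d=t_n-t_l\ge2^i\tau_n$. Since $q/2>1/(1-\alpha)$, H\"older's inequality and \eqref{shell} give
\[
\int_0^{t_l}\Pi_l(t_n,s)\|e^i\|^2\dd s\lesssim|e^i|_k^2+d^{\alpha-1}\int_{t_k}^{t_l}(t_l-s)^{-\alpha}\|e^i\|^2\dd s\lesssim1 .
\]
On $(t_l,t_n]$ the function $e^i$ is a piecewise polynomial and solves the homogeneous DG equations. Apply Lemma \ref{lem3}(ii) to each eigenmode and add the squares. This yields
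\[
|e^i-\cH_{n-1}^Ae^i|_{*,n}\lesssim2^{-i\alpha/4}.
\]

Let $i=0$. Then \eqref{shell} and the inverse inequality give $|e^0|_n\lesssim1$. By \eqref{P4} and the same H\"older argument, $|\cH_{n-1}^Ae^0|_{*,n}\lesssim1$. Summing over $i$ proves \eqref{L5c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound follows from \eqref{L5b} and \eqref{L5c}.

For the lower bound fix $n$. Call an index $j$ \emph{hidden} by $k$ if $j<k\le n$ and $t_{k-1}-t_{j-1}\le\tau_k/2$. The intervals hidden by a given $k$ have total length at most $\tau_k/2$. Their contribution to $\Lambda_n$ is thus at most $2^{-\nu}(\tau_k/(t_n-t_{k-1}))^\nu$. So the set $S$ of indices $j\le n$ that are not hidden contributes at least $\Lambda_n/2$.

Let $(\lambda,\varphi)$ be the first eigenpair of $-\Delta$, with $\|\varphi\|=1$. Fix a nonzero $\chi\in C_c^\infty(0,\frac12)$ with $\chi\ge0$, and put
\[
\chi_j(t)=\chi\Big(\frac{t-t_{j-1}}{\tau_j}\Big),\qquad f=\varphi\sum_{j\in S}\tau_j^{\nu-1}\chi_j^{(p+1)},\qquad u_0=0 .
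\]
Then $Pf=0$, so $U=0$. Also $u=\varphi\sum_{j\in S}y_j$ with $y_j=\tau_j^{\nu-1}g_\lambda*\chi_j^{(p+1)}$. We have $|y_j|\lesssim1$ on $I_j$, and
\[
y_j(t)=\tau_j^{\nu-1}\int_{I_j}g_\lambda^{(p+1)}(t-s)\chi_j(s)\dd s\qquad\text{for }t\ge t_j .
\]
By \eqref{g0}, $(-1)^{p+1}g_\lambda^{(p+1)}(t)\ge ct^{-\nu}$ on $(0,T]$. Hence the numbers $y_j(t_n)$ all have the same sign, and $\|u(t_n)\|\ge c\Lambda_n$.

By \eqref{g1}, $|y_j'(t)|\lesssim\tau_j(t-t_{j-1})^{-2}$ for $t\ge t_j$. Since no $j\in S$ is hidden, for $k\le n$ we obtain
\[
\eta_k(u)\lesssim1+\tau_k\sum_{j\in S,\,j<k}\frac{\tau_j}{(t_{k-1}-t_{j-1})^2}\le1+\tau_k\int_0^\infty\frac{\mathrm{d}x}{\max\{x,\tau_k/2\}^2}=5 .
\]
Finally, $\max_{k\le n}\eta_k(u)>0$ by \eqref{eq-inf}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm3}}
\begin{proof}
Taylor expansion about $t_n$ gives $\eta_n(u)\lesssim t_n^\sigma n^{-p-1}$. For $n=1$ we use $\int_t^{t_1}(s-t)^ps^{\sigma-p-1}\dd s\le t_1^\sigma/\sigma$ if $\sigma>0$, and the boundedness of $u$ if $\sigma=0$. Thus
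\[
\eta_n(u)\lesssim N^{-r\sigma}n^a,\qquad a=r\sigma-p-1\ge-p-1 .
\]
We conjugate with a slowly varying weight, a standard device for matrices with off-diagonal decay (cf.\ \cite{Jaf}). Let $W_j=(j+M)^a$ with $M\ge1$, and put
\[
\gamma_M=\sup_n\sum_{j<n}|1-W_j/W_n|\,(n-j)^{-\nu}.
\]
If $n-j\le(n+M)/2$, then $|1-W_j/W_n|\lesssim((n-j)/(n+M))^{(1-\alpha)/2}$. These terms contribute $O(M^{-(1-\alpha)/2})$. For the other terms, $|1-W_j/W_n|\le((n+M)/(j+M))^{p+1}$. They contribute $O((n+M)^{\alpha-1}\ln(n+M))$. Hence $\gamma_M\to0$ as $M\to\infty$.

Let $\phi_j$ and $c_j$ be those of $e=u-U$, and let $c^*=\max_jc_j/W_j$. The function $\tilde e=\sum_j\phi_j/W_j$ belongs to $\cX$ and satisfies $P(\pa+A)\tilde e=0$. So $\cR_A\tilde e=0$, and $\tilde e$ is its own DG error, with pieces $\phi_j/W_j$. By \eqref{L5c}, $c^*\lesssim\max_n\eta_n(\tilde e)$. On $I_n$,
\[
\tilde e=\frac e{W_n}+\sum_{j<n}\Big(1-\frac{W_j}{W_n}\Big)\frac{\phi_j}{W_j}.
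\]
The steps do not decrease, so $\tau_j/(t_{n-1}-t_{j-1})\le1/(n-j)$. By \eqref{L5a} and $\eta_n(e)=\eta_n(u)$,
\[
c^*\lesssim\max_n\frac{\eta_n(u)}{W_n}+\gamma_Mc^* .
\]
Fix $M$, independent of $N$, so large that the last term can be absorbed. Then $c^*\lesssim N^{-r\sigma}$, and \eqref{L5b} gives
\[
|e|_n\lesssim\eta_n(u)+c^*\sum_{j\le n}W_j(n-j+1)^{-\nu}\lesssim N^{-r\sigma}W_n(1+\gamma_M)\lesssim t_n^\sigma n^{-p-1}.
\]
This is \eqref{eq-pt}. Since $\tau_j\lesssim t_j/j$, the left-hand side of \eqref{eq-L2} is at most a constant times $N^{-r(1+2\sigma)}\sum_{j\le n}j^{r(1+2\sigma)-2p-3}$. This gives the three cases.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm4}}
\begin{proof}
Let $P_h$ be the $L^2(\Omega)$ projection onto $S_h$ and let $A_h$ be the discrete Dirichlet Laplacian. Then $U_h=\cR_{A_h}u_h$, where
\[
(\pa+A_h)u_h=P_h(f+\omega_{1-\alpha}u_0)=P_h\pa u+A_hR_hu .
\]
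Thus $u_h=R_hu+w$, where $(\pa+A_h)w=\pa\varsigma$ and $\varsigma=P_h(u-R_hu)$. The operator $E_h=g_{A_h}*\omega_{1-\alpha}$ has norm at most one, because $0\le g_\lambda\le\omega_\alpha$. Moreover $w=E_h\varsigma(0)+E_h*\varsigma'$. Since $\sigma>0$, \eqref{reg} and \eqref{Ritz} give $\|w\|_{L^\infty(J_N)}\lesssim h^{m+1}$. Now write
\[
u-U_h=(u-R_hu)+(R_hu-\cR_{A_h}R_hu)-\cR_{A_h}w .
\]
We bound the first term by \eqref{Ritz} and the second by Theorem \ref{thm3}. The third is bounded by \eqref{eq-inf}, since $\Lambda_n\lesssim1$.
\end{proof}

\section{Fast time-stepping DG method}\label{sec3}
We use the mesh \eqref{graded}. For $t\in I_n$ and $n\ge3$, the fast method of \cite{ZZJZ} keeps the contribution of $(t_{n-2},t)$ to $\pa U(t)$ exact. On $(0,t_{n-2})$ it replaces the kernel $\omega_{-\alpha}$ by a sum of exponentials
\[
\sum_jw_je^{-\lambda_jt}=(1-\widehat\varepsilon(t))\,\omega_{-\alpha}(t),\qquad|\widehat\varepsilon(t)|\le\varepsilon\quad\text{for }t_1\le t\le T .
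\]
Denote the result by ${}_FU$. Subtracting its equations from \eqref{DG} gives
\begin{equation}\label{fast}
(D+A)(U-{}_FU)=P\mathcal E\,{}_FU,\qquad\mathcal Ev(t)=\int_0^{t_{n-2}}\widehat\varepsilon(t-s)\kappa(t-s)v(s)\dd s\quad(t\in I_n),
\end{equation}
where $\mathcal Ev=0$ on $J_2$. In the fully discrete case the same equation holds with $A_h$.

\begin{theorem}\label{thm5}
There is $c_0=c_0(\alpha,p,r)>0$ such that, if $\varepsilon N^\alpha\le c_0$, then
\[
|U-{}_FU|_n\lesssim\varepsilon n^\alpha\|U\|_{L^\infty(J_n)},\qquad|U_h-{}_FU_h|_n\lesssim\varepsilon n^\alpha\|U_h\|_{L^\infty(J_n)} .
\]
Under the hypotheses of Theorem \ref{thm4} it follows that
\[
|u-{}_FU_h|_n\lesssim t_n^\sigma n^{-p-1}+h^{m+1}+\varepsilon n^\alpha .
\]
If moreover $N\ge3$, $\varepsilon/2\le\widehat\varepsilon\le\varepsilon$, and $u$ is the first normalized eigenfunction, constant in time, then $\|U-{}_FU\|_{L^\infty(J_N)}\ge c\,\varepsilon N^\alpha$ with $c>0$ independent of $\varepsilon$ and $N$.
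\end{theorem}

A kernel with $\varepsilon/2\le\widehat\varepsilon\le\varepsilon$ is obtained by multiplying a more accurate one by $1-3\varepsilon/4$.

\begin{proof}
Let $e=U-{}_FU$ and $K=\|{}_FU\|_{L^\infty(J_n)}$. For $j\le n$ we have $|\mathcal E\,{}_FU|_j\lesssim\varepsilon K\tau_j^{-\alpha}$, since neighboring steps are comparable. Take $q=(1+1/r)/\alpha$. The step $\tau_j$ is comparable to $\tau_n(j/n)^{r-1}$, so
\[
\sum_{j\le n}\tau_j^{1-\alpha q}=\sum_{j\le n}\tau_j^{-1/r}\lesssim n\tau_n^{1-\alpha q}.
\]
We have $q>1/\alpha$, and $n\tau_n$ is comparable to $t_n$. Lemma \ref{lem2}, H\"older's inequality and Lemma \ref{lem4} therefore give
\[
|e|_n\lesssim t_n^{\alpha-1/q}\|De\|_{L^q(J_n)}\lesssim t_n^{\alpha-1/q}\,\varepsilon K(n\tau_n)^{1/q}\tau_n^{-\alpha}\lesssim\varepsilon n^\alpha K .
\]
For small $c_0$ this implies $K\le2\|U\|_{L^\infty(J_n)}$, and the upper bounds follow.

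For the lower bound, $U=u$ and the problem is scalar, with $U=1$ and $A=\lambda$. If $c_0$ is small, then ${}_FU\ge1/2$. For $t\in I_n$ and $n\ge3$,
\[
\int_0^{t_{n-2}}\kappa(t-s)\dd s=\omega_{1-\alpha}(t-t_{n-2})-\omega_{1-\alpha}(t)\gtrsim\tau_n^{-\alpha},
\]
because $t-t_{n-2}\le2\tau_n$ and $t-t_{n-2}\le(1-3^{-r})t$. Integrating \eqref{fast} over $(0,T)$ gives
\[
\int_0^T(\omega_{1-\alpha}(T-t)+\lambda)\,e\dd t\gtrsim\varepsilon\sum_{n=3}^N\tau_n^{1-\alpha}\gtrsim\varepsilon N^\alpha .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec4}
We have determined, for all degrees and all time meshes, when the DG method for \eqref{fpde} is quasi-optimal in $L^q(0,T;L^2(\Omega))$, $1<q\le\infty$. On graded meshes the error on each interval has the order of the local best approximation, and kernel compression adds $O(\varepsilon n^\alpha)$. The time estimates hold for every time-independent, positive definite, self-adjoint operator with an orthonormal eigenbasis. We have not tracked the dependence of the constants on $\alpha$ and $p$, and we do not treat time-dependent coefficients.

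\appendix
\section{Proofs of Lemmas \ref{lem1} and \ref{lem2}}\label{appA}
\subsection{One step of the method}
Let $R$ be the projector $R_t^\alpha$ for the single interval $(0,1)$. Put $R^\perp=I-R$ and $s=1-t$. The adjoint of $\pa$ is $\partial_s^\alpha$, and
\begin{equation}\label{A0}
\partial_s^\alpha s^w=\frac{\Gamma(w+1)}{\Gamma(w+1-\alpha)}s^{w-\alpha}.
\end{equation}
Hence $R$ is the orthogonal projection onto the polynomials of degree at most $p$ for the weight $s^{-\alpha}$. (This link with Jacobi weights is familiar from spectral methods; see \cite{ZK}.) In particular,
\begin{equation}\label{A1}
\|Rv\|_{L^\infty(0,1)}\lesssim\int_0^1s^{-\alpha}\|v\|\dd s,\qquad\|Re^{-\zeta t}\|_{L^\infty}\lesssim\frac1{1+\zeta},\qquad\|R^\perp e^{-\zeta t}\|_{L^\infty}\lesssim\min\{\zeta,1\}.
\end{equation}
For $\xi,\zeta>0$ define
\[
\cB(\xi,\zeta)=(-1)^{p+1}\int_0^1e^{-\xi(1-t)}\,\pa R^\perp e^{-\zeta t}\dd t .
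\]
Put $\mathsf m(\xi)=\min\{\xi,1/\xi\}$ and $\vartheta=\max\{\alpha,1-\alpha\}<1$.

\begin{lemma}\label{lemA}
The kernel $\cB$ is symmetric, and $0\le\cB(\xi,\zeta)\lesssim\mathsf m(\xi)\mathsf m(\zeta)$. For $0\le a\le1$,
\begin{equation}\label{A2}
k_\alpha\int_0^\infty\cB(\xi,\zeta)\,\xi^{a-1-\alpha}\dd\xi\le\vartheta\,\zeta^{a-1}(1-e^{-\zeta}).
\end{equation}
\end{lemma}
\begin{proof}
The form $(v,w)\mapsto\int_0^1w(1-t)\pa v(t)\dd t=(\omega_{1-\alpha}*v*w)'(1)$ is symmetric. Up to the factor $(-1)^{p+1}$, $\cB$ is its value at the pair $(R^\perp e^{-\zeta t},R^\perp e^{-\xi t})$. So $\cB$ is symmetric.

Put $\varpi(w)=\prod_{i=0}^p\frac{w-i}{w+i+1-\alpha}$. For an integer $z>p$ we claim that
\begin{equation}\label{A3}
\int_0^1s^{w-\alpha}R^\perp s^z\dd s=\frac{\varpi(z)\varpi(w)}{z+w+1-\alpha}.
\end{equation}
The left-hand side is a rational function of $w$ that vanishes at $w=0,\dots,p$ and at infinity. Its poles are simple and lie among $\alpha-1-z$ and $\alpha-1-i$, $0\le i\le p$. So it is a multiple of $\varpi(w)/(z+w+1-\alpha)$. Its residue at $\alpha-1-z$ is one, and $\varpi(\alpha-1-z)=1/\varpi(z)$. This proves \eqref{A3}.

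By \eqref{A0}, \eqref{A3} and the beta integral, for an integer $w>p$,
\begin{align*}
\frac1{w!}\int_0^1s^w\,\pa R^\perp s^z\dd t&=\frac{\varpi(z)}{(w-p-1)!}\,\frac{\Gamma(w+1)}{\Gamma(w+\nu)}\,\frac1{z+w+1-\alpha}\\
&=\frac{\varpi(z)}{(w-p-1)!\,\Gamma(\nu-1)}\int_0^1\!\!\int_0^1(xy)^w(1-x)^{\nu-2}y^{z-\alpha}\dd x\dd y .
\end{align*}
The left-hand side is zero if $w\le p$ or $z\le p$. Now insert the series $e^{-\xi s}=\sum_w(-\xi s)^w/w!$ and $e^{-\zeta t}=e^{-\zeta}\sum_z(\zeta s)^z/z!$. We obtain
\begin{equation}\label{A4}
\cB(\xi,\zeta)=\frac1{\Gamma(\nu-1)}\sum_{z>p}\frac{e^{-\zeta}\zeta^z}{z!}\,\varpi(z)\int_0^1\!\!\int_0^1(\xi xy)^{p+1}e^{-\xi xy}(1-x)^{\nu-2}y^{z-\alpha}\dd x\dd y .
\end{equation}
Since $0<\varpi(z)\le1$ for $z>p$, this shows that $\cB\ge0$.

The integral in $x$ is $\lesssim\mathsf m(\xi y)\le\mathsf m(\xi)/y$. So the double integral is $\lesssim\mathsf m(\xi)/(z+1)$. Since $\sum_{z\ge1}e^{-\zeta}\zeta^z/(z+1)!\le\mathsf m(\zeta)$, the upper bound for $\cB$ follows.

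Integrate \eqref{A4} first in $\xi$ and then in $x$ and $y$. The left-hand side of \eqref{A2} equals
\[
\vartheta_a\sum_{z>p}\frac{e^{-\zeta}\zeta^z}{z!}\,\frac{\varpi(z)}{z+1-a},\qquad\vartheta_a=k_\alpha\frac{\Gamma(\nu-1+a)\Gamma(1+\alpha-a)}{\Gamma(p+2-a)}.
\]
For $a=0$ we have $\vartheta_0=\alpha\prod_{i=1}^p(i-\alpha)/(p+1)!\le\alpha$, and the sum is at most $(1-e^{-\zeta})/\zeta$. For $a=1$ we have $\vartheta_1=\prod_{i=1}^{p+1}(i-\alpha)/p!\le(1-\alpha)(p+1)$. Also $\varpi(z)/z\le1/(p+1)$, so the sum is at most $(1-e^{-\zeta})/(p+1)$. This proves \eqref{A2} for $a=0$ and $a=1$. H\"older's inequality gives the other values.
\end{proof}

We now follow the memory from step to step through its exponential modes, as fast algorithms do \cite{JZZZ,ZZJZ}. Let $R_n$ and $R_n^\perp$ be $R$ and $R^\perp$ transferred to $I_n$. For $v\in\cX$ put
\[
Y_n(\xi)=\xi\int_0^{t_n}e^{-\xi(t_n-t)}\pa v(t)\dd t,\qquad Y_0=0 .
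\]
By \eqref{g0} and \eqref{cont} with $\lambda=0$,
\begin{equation}\label{A5}
H_n(t):=\cH_{n-1}^0v(t)=k_\alpha\int_0^\infty e^{-\zeta(t-t_{n-1})}Y_{n-1}(\zeta)\zeta^{-1-\alpha}\dd\zeta,
\end{equation}
and ${}_{t_{n-1}}\pa(v-H_n)=\pa v$ on $I_n$. Suppose that $P\pa v=0$ on $I_n$. Then $R_n(v-H_n)=0$, that is,
\begin{equation}\label{A6}
v-H_n=R_n^\perp v-R_n^\perp H_n,\qquad v=R_n^\perp v+R_nH_n\qquad\text{on }I_n .
\end{equation}
Inserting this into the definition of $Y_n$ gives
\begin{equation}\label{A7}
\|Y_n(\xi)\|\le e^{-\xi\tau_n}\|Y_{n-1}(\xi)\|+\big(\cT_n\|Y_{n-1}\|\big)(\xi)+\xi\,\Big\|\int_{I_n}e^{-\xi(t_n-t)}{}_{t_{n-1}}\pa R_n^\perp v\dd t\Big\|,
\end{equation}
where $\cT_n$ is the positive operator
\[
\cT_nY(\xi)=k_\alpha\,\xi\tau_n^{1-\alpha}\int_0^\infty\cB(\xi\tau_n,\zeta\tau_n)Y(\zeta)\zeta^{-1-\alpha}\dd\zeta .
\]
Put $\delta_n(\xi)=1-e^{-\xi\tau_n}$. By \eqref{A2} and the symmetry of $\cB$,
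\begin{equation}\label{A8}
\cT_n[\zeta^a](\xi)\le\vartheta\,\delta_n(\xi)\,\xi^a,\qquad0\le a\le1 .
\end{equation}

\subsection{Proof of Lemma \ref{lem2}}
\begin{proof}
By linearity we may assume that $F$ is supported in $I_j$ and $\|F\|_{L^1}=1$. Then $V=0$ on $J_{j-1}$. By scaling, $|V|_j\lesssim\tau_j^{\alpha-1}$, which settles the case $n=j$. Also $\|\pa V(t)\|\lesssim\tau_j^{\alpha-1}(t-t_{j-1})^{-\alpha}$ on $I_j$. So the modes of $V$ satisfy $\|Y_j(\xi)\|\le C_0\min\{\xi,1/\tau_j\}$.

We show by induction that, for a small constant $\epsilon\in(0,1)$,
\begin{equation}\label{A9}
\|Y_n(\xi)\|\le C_0\min\{\xi,\beta_n\},\qquad\beta_n=\frac1{\epsilon(t_n-t_{j-1})},\qquad n\ge j .
\end{equation}
Let $n>j$. Then \eqref{A7} holds without its last term, because $R_n^\perp V=0$. Scale time so that $\tau_n=1$, and write $\beta=\beta_{n-1}$. Then $\beta_n=\beta/(1+\epsilon\beta)$. Put $y(\xi)=\min\{\xi,\beta\}$ and $\tilde y=e^{-\xi}y+\cT_ny$. We must show that $\tilde y\le\min\{\xi,\beta_n\}$.

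By \eqref{A8} with $a=0$ and $a=1$, and by the upper bound for $\cB$,
\[
\tilde y\le\big(1-(1-\vartheta)\delta_n\big)y,\qquad\tilde y\le\xi e^{-\xi}+\cT_n[\zeta]\le K,
\]
with a constant $K=K(\alpha,p)\ge1$. In particular $\tilde y\le\xi$, so only $\xi\ge\beta_n$ needs attention. Take $\epsilon=(1-\vartheta)/(2+2K)$.

If $\beta\ge2K$, then $\beta_n\ge K\ge\tilde y$. If $\beta<2K$, then $\xi\ge\beta_n\ge\beta/2$, so $\delta_n(\xi)\ge\xi/(1+\xi)\ge\beta/(2+2K)$. Hence $\tilde y\le\beta(1-\epsilon\beta)\le\beta_n$. This proves \eqref{A9}.

Keep $\tau_n=1$. By \eqref{A6}, $V=R_nH_n$ and $V-H_n=-R_n^\perp H_n$ on $I_n$. From \eqref{A1}, \eqref{A5} and \eqref{A9},
\[
|V|_n\lesssim\int_0^\infty\frac{\min\{\zeta,\beta\}}{1+\zeta}\zeta^{-1-\alpha}\dd\zeta\lesssim\min\{1,\beta\}^{1-\alpha},\qquad
|V-H_n|_n\lesssim\beta\int_0^\infty\min\{\zeta,1\}\zeta^{-1-\alpha}\dd\zeta\lesssim\beta .
\]
The bound $\|Y_{n-1}(\zeta)\|\le C_0\zeta$ also gives $\|H_n(t)\|\lesssim(t-t_{n-1})^{\alpha-1}$. So $|V-H_n|_{*,n}\lesssim\min\{1,\beta\}$. Since $\min\{1,\beta\}\lesssim1/(t_n-t_{j-1})$, both estimates follow.
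\end{proof}

\subsection{Proof of Lemma \ref{lem1}}
\begin{proof}
Apply \eqref{A5}--\eqref{A7} to $e=v-R_t^\alpha v$. Put
\[
w_n=R_n^\perp e=R_n^\perp v,\qquad\epsilon_n=\tau_n^{-1/\tilde q}\inf_{V\in\cW}\|v-V\|_{L^{\tilde q}(I_n)} .
\]
By \eqref{A1} and $\tilde q>1/(1-\alpha)$, we have $\|w_n\|_{L^{\tilde q}(I_n)}\lesssim\tau_n^{1/\tilde q}\epsilon_n$. Since $e=w_n+R_nH_n$ on $I_n$, it suffices to prove
\begin{equation}\label{A10}
\sum_n\tau_n|R_nH_n|_n^q\lesssim\sum_n\tau_n\epsilon_n^q .
\end{equation}
Let $Z_n(\xi)=\xi^{-\alpha}\|Y_n(\xi)\|$ and $\cS_nZ=\xi^{-\alpha}\cT_n(\zeta^\alpha Z)$. Then \eqref{A7} reads
\begin{equation}\label{A11}
Z_n\le(1-\delta_n)Z_{n-1}+\cS_nZ_{n-1}+\psi_n,\qquad\psi_n(\xi)=\xi^{1-\alpha}\Big\|\int_0^{\tau_n}w_n(t_n-s)\,\partial_s^\alpha e^{-\xi s}\dd s\Big\| .
\end{equation}
By \eqref{A8} with $a=\alpha$ and \eqref{A2} with $a=0$, for $Z\ge0$,
\begin{equation}\label{A12}
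\cS_n1\le\vartheta\delta_n,\qquad\int_0^\infty\cS_nZ\,\frac{\mathrm{d}\xi}{\xi^2}\le\vartheta\int_0^\infty\delta_nZ\,\frac{\mathrm{d}\xi}{\xi^2}.
\end{equation}

\emph{Step 1: the forcing.} We claim that
\begin{equation}\label{A13}
\psi_n(\xi)\lesssim\epsilon_n(\xi\tau_n)^{2-\alpha}\quad\text{for }\xi\tau_n\le1,\qquad\int_0^{\tau_n}\psi_n(1/x)^q\dd x\lesssim\tau_n\epsilon_n^q .
\end{equation}
The function $w_n$ is orthogonal to $\partial_s^\alpha1$, and $|\partial_s^\alpha(e^{-\xi s}-1)|\lesssim\xi s^{1-\alpha}$. This gives the first bound. For the second we use
\[
\partial_s^\alpha e^{-\xi s}=\omega_{1-\alpha}(s)e^{-\xi s}+\xi\int_0^s\big(\omega_{1-\alpha}(s)-\omega_{1-\alpha}(s-x)\big)e^{-\xi x}\dd x .
\]
Splitting the integral at $s/2$ gives $|\partial_s^\alpha e^{-\xi s}|\lesssim s^{-\alpha}(1+\xi s)^{-1}$. Hence
\[
\psi_n(1/x)\lesssim\int_0^{\tau_n}\frac{x^\alpha}{s^\alpha(x+s)}\|w_n(t_n-s)\|\dd s .
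\]
This kernel is homogeneous of degree $-1$, and $\int_0^\infty s^{-\alpha-1/\tilde q}(1+s)^{-1}\dd s<\infty$. By Minkowski's inequality it defines a bounded operator on $L^{\tilde q}(0,\infty)$. H\"older's inequality on $(0,\tau_n)$ completes the proof of \eqref{A13}. It follows that
\[
\int_0^\infty\delta_n^{1-q}\psi_n^q\,\frac{\mathrm{d}\xi}{\xi^2}\lesssim\tau_n\epsilon_n^q .
\]

\emph{Step 2: dissipation.} Apply Jensen's inequality to \eqref{A11} with the weights $1-\delta_n$, $\vartheta\delta_n$ and $(1-\vartheta)\delta_n$. By H\"older's inequality and \eqref{A12}, $(\cS_nZ)^q\le(\vartheta\delta_n)^{q-1}\cS_n(Z^q)$. Therefore
\[
Z_n^q\le(1-\delta_n)Z_{n-1}^q+\cS_n(Z_{n-1}^q)+((1-\vartheta)\delta_n)^{1-q}\psi_n^q .
\]
Integrate against $\xi^{-2}\dd\xi$, use \eqref{A12} and sum over $n$. All integrals are finite by induction, and we get
\[
(1-\vartheta)\sum_n\int_0^\infty\delta_nZ_{n-1}^q\,\frac{\mathrm{d}\xi}{\xi^2}\lesssim\sum_n\tau_n\epsilon_n^q .
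\]
Put $\mu_n=\int_0^\infty\mathsf m(\zeta\tau_n)Z_{n-1}(\zeta)\dd\zeta/\zeta$. Since $\zeta\tau_n\mathsf m(\zeta\tau_n)\lesssim\delta_n(\zeta)$, H\"older's inequality gives
\[
\sum_n\tau_n\mu_n^q\lesssim\sum_n\tau_n\epsilon_n^q .
\]
By Lemma \ref{lemA}, $\cS_nZ_{n-1}(\xi)\lesssim\mu_n\min\{1,\xi\tau_n\}^{2-\alpha}$. So $\widehat\psi_n=\cS_nZ_{n-1}+\psi_n$ satisfies \eqref{A13} with $\epsilon_n+\mu_n$ in place of $\epsilon_n$.

\emph{Step 3: return to the time variable.} By \eqref{A11}, $Z_{n-1}(\zeta)\le\sum_{j<n}e^{-\zeta(t_{n-1}-t_j)}\widehat\psi_j(\zeta)$. Also $(1+\zeta\tau_n)^{-1}\le\tau_n^{-1}\int_{I_n}e^{-\zeta(t-t_{n-1})}\dd t$. With \eqref{A1} and \eqref{A5} this gives
\[
|R_nH_n|_n\lesssim\frac1{\tau_n}\int_{I_n}G\dd t,\qquad G(t)=\sum_{j:\,t_j<t}\int_0^\infty e^{-\zeta(t-t_j)}\widehat\psi_j(\zeta)\frac{\mathrm{d}\zeta}\zeta .
\]
Let $\varphi\ge0$ belong to $L^{q'}(0,T)$. Substituting $\zeta=1/x$, we find
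\[
\int_0^TG\varphi\dd t=\sum_j\int_0^\infty\widehat\psi_j(1/x)\Phi_j(x)\dd x,\qquad\Phi_j(x)=\frac1x\int_{t_j}^Te^{-(t-t_j)/x}\varphi(t)\dd t .
\]
We have $\Phi_j(x)\lesssim\cM\varphi(t)$ whenever $0\le t_j-t\le x$. For $x<\tau_j$ take $t=t_j-x$. For $x\ge\tau_j$ take any $t\in I_j$. The two bounds for $\widehat\psi_j$ then give
\[
\int_0^TG\varphi\dd t\lesssim\sum_j\tau_j^{1/q}(\epsilon_j+\mu_j)\|\cM\varphi\|_{L^{q'}(I_j)}\lesssim\Big(\sum_j\tau_j\epsilon_j^q\Big)^{1/q}\|\varphi\|_{L^{q'}} .
\]
This bounds $\|G\|_{L^q}$ and proves \eqref{A10}.
\end{proof}

\section{Proof of Lemma \ref{lem3}}\label{appB}
Scale time so that $\lambda=1$. On long windows we use an energy estimate with a tail term, as is customary for nonlocal equations (cf.\ \cite{DKP}). On short windows we use Lemma \ref{lem2}.

\begin{proof}[Proof of (i)]
Put $\widetilde V=V\one_{(t_l,t_n]}$, $E^2=B^2+d^{-\alpha}Q$, and
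\[
\varrho_k=t_n-t_k,\quad Q_k=\int_0^{t_k}\Pi_k(t_n,s)V^2\dd s,\quad a(\varrho)=\frac1\varrho\int_{t_n-\varrho}^{t_n}\widetilde V^2\dd t,\quad a^*(\varrho)=\sup_{\varrho'\ge\varrho}a(\varrho').
\]

\emph{Step 1: choice of a starting point.} Let $\varrho\ge\tau_n$. We claim that there is an index $k$ with $l\le k<n$ and $\varrho_k\le2\varrho$, such that $k\le j$ for every $j\ge l$ with $\varrho_j\le\varrho$, and
\begin{equation}\label{B1}
Q_k\lesssim a^*(\varrho)+(\varrho/d)^\alpha Q .
\end{equation}
If $d\le2\varrho$, take $k=l$. Otherwise, for $x\in(t_n-2\varrho,t_n-\varrho)$ define $k=k(x)$ by $x\in I_k$. Then $l<k<n$, and $k$ has the required position. By \eqref{P1} and \eqref{P2},
\[
Q_k\lesssim(\varrho/d)^\alpha Q+|V|_k^2+\int_{t_l}^x\frac{\varrho^\alpha V(s)^2}{(x-s)^\alpha(t_n-s)}\dd s .
\]
We average this over $x$. The average of the last term is
\[
\lesssim\varrho^\alpha\int_{s<t_n-\varrho}(t_n-s)^{-1-\alpha}\widetilde V^2\dd s\lesssim a^*(\varrho).
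\]
For the middle term we use $\tau_k|V|_k^2\lesssim\int_{I_k}V^2\dd t$. The intervals with $\tau_k\le\varrho$ lie in $(t_n-3\varrho,t_n)$, so they contribute $\lesssim a(3\varrho)$. If $\tau_k>\varrho$, then $\varrho<\varrho_{k-1}\le3\tau_k$, so $|V|_k^2\lesssim a(\varrho_{k-1})\le a^*(\varrho)$. Hence some $x$ gives \eqref{B1}.

\emph{Step 2: long windows.} Test the equation with $V$ on $(t_k,t_n]$ and use \eqref{convex}. The integral of ${}_{t_k}\pa(V^2)$ over this interval is nonnegative. With \eqref{P3} for $\gamma=1$ we get
\[
\int_{t_k}^{t_n}V^2\dd t\le\int_{t_k}^{t_n}b^2\dd t+\int_{t_k}^{t_n}\cK_k(V^2)\dd t\lesssim\varrho_kB^2+\varrho_k^{1-\alpha}Q_k .
\]
Choosing $k$ as in Step 1 gives
\begin{equation}\label{B2}
\frac1\varrho\int_{t_j}^{t_n}V^2\dd t\lesssim E^2+\varrho^{-\alpha}a^*(\varrho)\qquad\text{for }l\le j<n\text{ and }\varrho\ge\varrho_j .
\end{equation}
We claim that $a(\varrho)$ satisfies the same bound for all $\varrho\ge\tau_n$. If $\varrho\ge d$, take $j=l$. Otherwise $t_n-\varrho\in I_j$ with $l<j<n$. The inverse inequality on $I_j$ gives
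\[
\varrho\,a(\varrho)\lesssim\int_{t_j}^{t_n}V^2\dd t+\frac{\min\{\varrho,\tau_j\}}{\tau_j}\int_{t_{j-1}}^{t_n}V^2\dd t .
\]
Apply \eqref{B2} to the pairs $(j,\varrho)$ and $(j-1,\varrho_{j-1})$. Since $\varrho<\varrho_{j-1}\le\varrho+\tau_j$, we have $\min\{\varrho,\tau_j\}\varrho_{j-1}/\tau_j\le2\varrho$, and the claim follows.

Taking suprema, we obtain $a^*(\varrho)\le C(E^2+\varrho^{-\alpha}a^*(\varrho))$ for $\varrho\ge\tau_n$, and $a^*$ is finite. Fix $M\ge1$ with $CM^{-\alpha}\le1/2$. Then
\begin{equation}\label{B3}
a^*(\max\{\tau_n,M\})\lesssim E^2 .
\end{equation}

\emph{Step 3: short windows.} Let $l\le k<n$. On $(t_k,t_n]$ we have $D(V\one_{(t_k,t_n]})=P(\cK_kV+b-V)$. Put $F_i=\|\cK_kV+b\|_{L^1(I_i)}$. By Lemma \ref{lem2},
\begin{equation}\label{B4}
|V|_j\lesssim\sum_{i=k+1}^j(t_j-t_{i-1})^{\alpha-1}(F_i+\tau_i|V|_i),\qquad k<j\le n .
\end{equation}
Let
\[
\Sigma_0=\sum_{i=k+1}^n(t_n-t_{i-1})^{\alpha-1}F_i,\qquad\Sigma=\sum_{i=k+1}^n(t_n-t_{i-1})^{\alpha-1}\tau_i|V|_i .
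\]
For $i>k$,
\[
\sum_{j=i}^n\tau_j(t_n-t_{j-1})^{\alpha-1}(t_j-t_{i-1})^{\alpha-1}\le\int_{t_{i-1}}^{t_n}(t_n-t)^{\alpha-1}(t-t_{i-1})^{\alpha-1}\dd t\lesssim\varrho_k^\alpha(t_n-t_{i-1})^{\alpha-1}.
\]
So \eqref{B4} implies $\Sigma\lesssim\varrho_k^\alpha(\Sigma_0+\Sigma)$. Hence there is a constant $\epsilon_0\in(0,1)$ such that $\Sigma\le\Sigma_0$ when $\varrho_k\le\epsilon_0$. Then \eqref{B4} with $j=n$ gives $|V|_n\lesssim\Sigma_0$.

By \eqref{P3} with $\gamma=\alpha$ and the Cauchy--Schwarz inequality, $\cK_kV$ contributes $\lesssim Q_k^{1/2}$ to $\Sigma_0$. The contribution of $b$ is at most $\int_{t_k}^{t_n}\max\{t_n-t,\tau_n\}^{\alpha-1}|b|\dd t\lesssim\varrho_k^\alpha B$. Thus
\begin{equation}\label{B5}
|V|_n^2\lesssim B^2+Q_k\qquad\text{if }\varrho_k\le\epsilon_0 .
\end{equation}

\emph{Step 4: conclusion.} If $\tau_n\ge\epsilon_0/2$, then \eqref{B3} and the inverse inequality give $|V|_n^2\lesssim E^2$. Otherwise \eqref{B3} gives $a^*(\epsilon_0/2)\le(2M/\epsilon_0)a^*(M)\lesssim E^2$. Step 1 with $\varrho=\epsilon_0/2$ provides an index $k$ with $\varrho_k\le\epsilon_0$ and $Q_k\lesssim E^2$. Now \eqref{B5} proves (i).
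\end{proof}

\begin{proof}[Proof of (ii)]
Apply (i) with $j$ in place of $n$, for $l<j\le n$, and use the second inequality in \eqref{P2}. This gives
\begin{equation}\label{B6}
|V(t)|\lesssim d^{-\alpha/2}\Big(\frac d{t-t_l}\Big)^{1/2}Q^{1/2},\qquad t_l<t\le t_n .
\end{equation}
Let $\Theta=\int_0^{t_{n-1}}\Pi_{n-1}(t_n,s)|V(s)|\dd s$. By \eqref{P2}, the part $s<t_l$ is at most $(\tau_n/d)^\alpha Q^{1/2}$. For $t_l<s<t_l+d/4$ we have $\Pi_{n-1}(t_n,s)\lesssim1/d$, since $d\ge2\tau_n$. For larger $s$ we have $|V(s)|\lesssim d^{-\alpha/2}Q^{1/2}$. Therefore
\[
\Theta\lesssim\big(d^{-\alpha/2}+(\tau_n/d)^\alpha\big)Q^{1/2}.
\]
If $\tau_n\ge1$, then \eqref{P4} gives $|V-\cH_{n-1}^1V|_{*,n}\le|V|_n+\Theta\lesssim(\tau_n/d)^{\alpha/2}Q^{1/2}$, which suffices.

Let $\tau_n<1$. On $I_n$ we write
\[
V-\cH_{n-1}^1V=(\widetilde V-\cH_{n-1}^0\widetilde V)-\cH_{n-1}^0(V\one_{J_l})+(\cH_{n-1}^0-\cH_{n-1}^1)V .
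\]
In the norm $|\cdot|_{*,n}$, the second term is at most $(\tau_n/d)^\alpha Q^{1/2}$. By \eqref{P1} and \eqref{P2}, the third is $\lesssim\tau_n^\alpha\Theta\lesssim(\tau_n/d)^{\alpha/2}Q^{1/2}$.

For the first term, $D\widetilde V=P(\cK_lV-V)$ on $(t_l,t_n]$. For $t\in I_j$ we have $\tau_n^\alpha/(t_n-t_{j-1})\le\tau_n^{3\alpha/4}(t_n-t)^{\alpha/4-1}$. So Lemma \ref{lem2}, \eqref{P3} and \eqref{B6} give
\begin{align*}
|\widetilde V-\cH_{n-1}^0\widetilde V|_{*,n}&\lesssim\tau_n^{3\alpha/4}\int_{t_l}^{t_n}(t_n-t)^{\alpha/4-1}\big(|\cK_lV|+|V|\big)\dd t\\
&\lesssim\tau_n^{3\alpha/4}\big(d^{-3\alpha/4}+d^{-\alpha/4}\big)Q^{1/2}\lesssim(\tau_n/d)^{\alpha/4}Q^{1/2}.
\end{align*}
This proves (ii).
\end{proof}

\end{document}
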